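\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title[A short proof of the Karrass--Solitar conjecture]{A short proof of the Karrass--Solitar conjecture, without small cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg proved that a subgroup of finite Kurosh rank in a non-trivial free product $G$ has finite index if and only if it meets every non-trivial normal subgroup non-trivially. We give a short proof that uses only the normal form theorem and the Kurosh subgroup theorem. The required normal subgroup is the kernel of an action on two copies of $G$ glued along finitely many cosets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=A*B$ with $A,B\neq1$. We use two textbook results \cite[Chapter~IV, \S1]{LS}.

\begin{itemize}
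\item \emph{Normal form.} Each element of $G$ is uniquely a product of non-trivial elements taken alternately from $A$ and $B$. The number of factors is its \emph{length}.
\item \emph{Kurosh's theorem.} Each subgroup $H\le G$ is the free product of a free group $F$ and subgroups $s_iH_is_i^{-1}$ $(i\in I)$, where $s_i\in G$ and each $H_i$ is a non-trivial subgroup of $A$ or of $B$. In particular, a subgroup that meets all conjugates of $A$ and $B$ trivially is free.
\end{itemize}
The subgroup $H$ has \emph{finite Kurosh rank} if $F$ is finitely generated and $I$ is finite.

\begin{theorem}[Steinberg \cite{St}]
Let $G=A*B$ be a free product of non-trivial groups, and let $H\le G$ have finite Kurosh rank. Then $[G:H]<\infty$ if and only if $H\cap N\neq1$ for every non-trivial normal subgroup $N$ of $G$.
\end{theorem}

Finitely generated subgroups have finite Kurosh rank, and for them the statement was conjectured by Karrass and Solitar \cite{KS2} in 1969.

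\subsection*{Previous proofs}
For free groups, Karrass and Solitar \cite{KS1} deduced the result from M.~Hall's theorem \cite{Ha} that a finitely generated subgroup is a free factor of a subgroup of finite index; see also \cite{Di,Ka}. This route is not available in general: if $A$ and $B$ are infinite simple groups, then $G$ has no proper subgroup of finite index. Arzhantseva \cite{Ar}, who obtained a stronger genericity statement, and Ivanov and Schupp \cite{IS} treated free groups by small cancellation theory.

Steinberg's proof, to our knowledge the only previous one for arbitrary $A$ and $B$, follows the second route. He constructs a core $2$-complex in a covering space. By minimizing ranks of partial permutations he finds, for $H$ of infinite index, a cyclically reduced word $g$ that cannot be read in the core of a suitable conjugate of $H$. He then applies a spelling theorem of Duncan and Howie \cite{DH} for one-relator products to show that the normal closure of $g^6$ meets $H$ trivially.

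\subsection*{What is new}
We prove the full theorem from the two textbook results alone. The proof needs no covering space, core or unreadable word, and no spelling theorem or other form of small cancellation theory.

The saving comes from defining $N$ as a kernel instead of a normal closure. With a normal closure one must control \emph{every} element of $N$, which is the job of the spelling theorem. For our kernel, $H\cap N=1$ is immediate, and it remains to find \emph{one} non-trivial element of $N$. Elementary commutator calculations do this.

\subsection*{Sources of the ideas}
Step~1 below is a version, for words, of the observation behind the finiteness of the core in \cite[\S2]{St}. The gluing in Step~2 is a relative form of a construction studied by Gheysens and Monod \cite{GM}, who glue $A$ to $B$ at the identity. Step~3 is the classical fact that two permutations whose supports barely overlap have a commutator of small support. Finishing with an intersection of finitely many normal subgroups of a free group goes back to \cite{KS1}; see \cite{Di}.

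\section{The proof}

Write $[x,y]=x^{-1}y^{-1}xy$. Fix $1\ne a\in A$ and $1\ne b\in B$, and put $c=[a,b]$. Let $C$ be the kernel of the natural map $G\to A\times B$, so that $c\in C$.

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(i)] For $m\ge1$, the element $c^m$ commutes with neither $a$ nor $b$. In particular, $c$ has infinite order.
\item[(ii)] If $P\le C$, then any finitely many non-trivial normal subgroups of $P$ have non-trivial intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $c^ma$ and $bc^m$ have length $4m+1$, whereas $ac^m$ and $c^mb$ have length at most $4m$.

(ii) By induction it suffices to treat two subgroups $U$ and $V$. Since $C$ meets all conjugates of $A$ and $B$ trivially, all its subgroups are free. If $U\cap V=1$, then $U$ and $V$ commute, so $C$ contains $U\times V$ and hence $\mathbb Z^2$. But $\mathbb Z^2$ is not free.
\end{proof}

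The easy direction of the theorem holds because every non-trivial normal subgroup of $G$ is infinite, and so meets each subgroup of finite index non-trivially. Indeed, if such a normal subgroup meets $A$ and $B$ trivially, then it is free. Otherwise we may choose $a$ or $b$ in it, and then it contains $c$.

From now on, suppose that $H$ has finite Kurosh rank and infinite index. We construct an action of $G$ which is faithful on $H$ but not on $G$.

\subsection*{Step 1. Finitely many cosets carry the generators of $H$}
A \emph{word} is an expression $t_1\cdots t_k$ with all $t_j\in A\cup B$; it need not be reduced. Its \emph{prefixes} are the elements $t_1\cdots t_j\in G$ for $0\le j\le k$.

By hypothesis, $H$ is generated by a finite set $Y=Y^{-1}$ together with finitely many subgroups $s_iH_is_i^{-1}$, where $H_i\subseteq A\cup B$. Choose a word for each element of $Y$ and for each $s_i$. Let $D$ be the finite set consisting of $1$ and all prefixes of these words, and put
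\[
E=HD.
\]
Since $H$ has infinite index, $E\ne G$.

\emph{Each of our generators of $H$ is represented by a word whose prefixes all lie in $E$.} This is clear for the elements of $Y$. For $h=s_its_i^{-1}$ with $t\in H_i$, let $t_1\cdots t_k$ be the chosen word for $s_i$. Every prefix of the word
\[
t_1\cdots t_k\,t\,t_k^{-1}\cdots t_1^{-1}
\]
equals $t_1\cdots t_j$ or $h\,t_1\cdots t_j$ for some $0\le j\le k$, and so lies in $E$.

\subsection*{Step 2. An action that is faithful on $H$}
Take two copies $G_A$ and $G_B$ of the set $G$, and identify the two copies of each element of $E$. This gives a set
\[
\Omega=G_A\cup G_B,\qquad G_A\cap G_B=E.
\]
Let $A$ act on $G_A$ by right multiplication and fix all other points. Let $B$ act on $G_B$ by right multiplication and fix all other points. Since $G=A*B$, this defines a right action of $G$ on $\Omega$. We write it as $x\cdot g$, and we let $N$ be its kernel. For $x\in E$ and $t\in A\cup B$, the point $x\cdot t$ is a copy of the product $xt$. Thus
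\begin{equation}\label{agree}
x\cdot t=xt\ \text{ if } xt\in E,\qquad\qquad x\cdot t\notin E\ \text{ if } xt\notin E.
\end{equation}

Since $HE=E$, the group $H$ also acts on $\Omega$ by \emph{left} multiplication in both copies. This commutes with the actions of $A$ and $B$, so
\begin{equation}\label{commute}
(hx)\cdot g=h(x\cdot g)\qquad(h\in H,\ x\in\Omega,\ g\in G).
\end{equation}

By Step~1 and \eqref{agree}, we have $1\cdot h=h$ for each of our generators $h$. If this equation holds for $h,h'\in H$, then it holds for their product, because \eqref{commute} gives
\[
1\cdot(hh')=h\cdot h'=h(1\cdot h')=hh'.
\]
Our generating set is closed under inversion, so $1\cdot h=h$ for all $h\in H$. Hence $H\cap N=1$. It remains to show that $N\neq1$.

\subsection*{Step 3. The commutator $c$ has small support}
Call the sets $Hx$ $(x\in\Omega)$ \emph{blocks}. By \eqref{commute}, $G$ permutes the blocks, and an element of $G$ that fixes a point fixes its block pointwise.

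We claim that $c=a^{-1}b^{-1}ab$ fixes every point $x$ outside
\[
E\cup (E\cdot a)\cup(E\cdot b).
\]
If $x\in G_A$, then $x$ and $x\cdot a^{-1}$ lie in $G_A\setminus E$, so both are fixed by $b$. If $x\in G_B$, then $x$ and $x\cdot b^{-1}$ lie in $G_B\setminus E$, so both are fixed by $a$. In either case $x\cdot c=x$.

The displayed set is a finite union of blocks. Hence so is the set $S$ of points moved by $c$, say
\[
S=Hx_1\cup\dots\cup Hx_n.
\]
Since $c$ permutes these blocks, the element $p=c^{\,n!}\neq1$ belongs to
\[
P=\{g\in C: g\text{ maps every block to itself}\}.
\]
The subgroup $P$ is normal in $G$, being the intersection of $C$ with the kernel of the action on blocks.

\subsection*{Step 4. The kernel is non-trivial}
For $x\in\Omega$, let $P_x$ be the stabilizer of $x$ in $P$. It is the kernel of the action of $P$ on the block $Hx$, so it is normal in $P$. We claim that $P_x\ne1$ for every $x$.

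If $x\notin E$, then some $t\in\{a,b\}$ fixes $x$, and so fixes $Hx$ pointwise. Since $p$ preserves $Hx$, the commutator $[p,t]$ fixes $x$. It lies in $P$ by normality, and it is non-trivial by part~(i) of the Lemma.

If $x\in E$, then $x\cdot g\notin E$ for some $g\in G$. Otherwise, by \eqref{agree}, the orbit $x\cdot G$ would be a non-empty subset of $E$ closed under right multiplication by $A\cup B$, forcing $E=G$. Therefore $P_x=gP_{x\cdot g}\,g^{-1}\neq1$, and the claim is proved.

Finally, let $Q$ be the kernel of the action of $P$ on $\Omega\setminus S$, which is a union of blocks. Then $Q$ is normal in $P$, and it is non-trivial because it contains $p$. By part~(ii) of the Lemma,
\[
Q\cap P_{x_1}\cap\dots\cap P_{x_n}\neq1.
\]
This subgroup fixes both $\Omega\setminus S$ and $S$ pointwise, so it lies in $N$. Thus $N$ is a non-trivial normal subgroup of $G$ with $H\cap N=1$, and the theorem is proved. \qed

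\end{document}
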